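\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bdd}{\partial}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}

\begin{document}

\title{Dehn surgery on knots in Heegaard surfaces:\\
the best constant in the Casson--Gordon theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $K$ be a curve on a Heegaard surface $F$ of a closed orientable
  3-manifold, with $F-K$ incompressible.  Casson and Gordon proved
  that if $F$ is weakly reducible then it becomes strongly irreducible
  after $1/n$ surgery on $K$, provided that $|n|\geq 6$.  We show that
  the best constant in this theorem is $3$.  The weakly reducible
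  splittings in such a family occur within three consecutive values of
  $n$, and in every genus $g\geq 4$ there are three consecutive
  reducible ones.  The upper bound is a case of an inequality for
  Hempel distance.  We also show that an open book with connected
  binding gives a strongly irreducible splitting whenever its
  fractional Dehn twist coefficient exceeds $1$ in absolute value, and
  that this threshold is exact.
\end{abstract}

\section{Introduction} \label{sec:1}

A Heegaard splitting $M = V\cup_F W$ of genus at least $2$ is {\it
weakly reducible\/} if some essential disk of $V$ is disjoint from some
essential disk of $W$, and {\it strongly irreducible\/} otherwise
\cite{CG}.  The classical source of strongly irreducible splittings is
the following construction.  Let $K$ be an essential simple closed
curve on $F$ such that $F-K$ is incompressible in both handlebodies.
Regluing $V$ and $W$ by the $n$-th power of the Dehn twist along $K$
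gives a splitting $F_n$ of a manifold $M_n$.  Up to a sign convention,
$M_n$ is the result of $1/n$ surgery on $K$, measured with the framing
given by $F$.

Casson and Gordon showed that if $F_0$ is weakly reducible then $F_n$
is strongly irreducible for $|n|\geq 6$.  A proof appears in the
appendix of \cite{MS}.  For reducible $F_0$ the theorem is stated with
$|n|\geq 5$ in \cite[Theorem 7.6]{MSS}.  It produced the first
manifolds with irreducible splittings of arbitrarily large genus, and
the construction was developed further in \cite{Ko, LM, MSS}.  The
problem considered here is to find how many twists are really needed.
The answer is three.

\bigskip \noindent
{\bf Theorem \ref{thm:sharp}.}
{\em Suppose $F-K$ is incompressible.  If $F_0$ is weakly reducible
  then $F_n$ is strongly irreducible for all $|n|\geq 3$.  In each
  genus $g\geq 4$ the number $3$ cannot be lowered, even if $F_0$ is
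  assumed to be reducible.}
\bigskip

The upper bound comes from a statement about Hempel distance
\cite{He}.  Denote by $\V$ and $\W$ the sets of meridians of $V$ and
$W$ in the curve complex of $F$, and by $d_n$ the distance of $F_n$.
Put
$$ d_K = \min \{\, d(\V,c) + d(c,\W) \; : \; i(c,K)=0 \,\}. $$
A path through a curve which misses $K$ survives the twisting, so $d_n
\leq d_K$ for every $n$.

\bigskip \noindent
{\bf Theorem \ref{thm:dist}.}
{\em Suppose $F-K$ is incompressible.  If $d_m<d_K$ and $d_n<d_K$ then
  $$|m-n| \leq \max(d_m,1) + \max(d_n,1).$$
  Consequently there is an integer $n_0$ such that $d_n \geq
  \min(d_K, |n-n_0|)$ whenever $|n-n_0|\geq 2$.}
\bigskip

The closest earlier result is due to Yoshizawa \cite{Yo}, who extended
the Casson--Gordon theorem to lower bounds for $d_n$ that are linear in
$|n|$, and computed the eventual distance when $M$ is the double of
$V$.  Theorem \ref{thm:dist} is an estimate of the same kind with no
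additive error, and Proposition \ref{prop:example} shows that equality
occurs.

When $K$ is the binding of an open book and $F$ is the union of two
pages, the amount of twisting is measured by the fractional Dehn twist
coefficient $c(\varphi)$ of the monodromy \cite{HKM}.  In this case no
weakly reducible splitting is needed for comparison.

\bigskip \noindent
{\bf Theorem \ref{thm:book}.}
{\em Let $(\Sigma,\varphi)$ be an open book with connected binding and
  with page of positive genus.  If $|c(\varphi)|>1$ then its Heegaard
  splitting is strongly irreducible.  For each page genus at least $2$
  there are open books with $c(\varphi)=1$ and with $c(\varphi)=-1$
  whose splittings are stabilized.}
\bigskip

For periodic monodromy these are horizontal splittings of Seifert fiber
spaces, whose irreducibility was analyzed by Sedgwick \cite{Se}.  The
condition $|c(\varphi)|>1$ also occurs in the work of Ito and Kawamuro
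\cite{IK} on the geometric type of the underlying manifold.

We measure twisting by the lifts of curves that cross a lift of $K$, as
in the annular projections of Masur and Minsky \cite{MM}.  Masur and
Schleimer \cite{MaS} showed that the meridians of a handlebody have
uniformly bounded projection to such an annulus.  The main step here,
Proposition \ref{prop:key}, is an exact form of this: any two meridians
have a pair of lifts that cross the annular cover without crossing each
other.  Its proof uses waves and minimal disk systems, a method which
goes back to Whitehead \cite{Wh}.  We do not decide whether the
constant $3$ can be lowered when the genus is restricted to be $2$ or
$3$.

\section{Preliminaries and examples} \label{sec:2}

Throughout, $F$ is a closed oriented surface of genus $g\geq 2$.  A
{\em curve\/} is an essential simple closed curve, considered up to
isotopy, and $i(a,b)$ is the geometric intersection number.  The
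distance $d(a,b)$ is the least $k$ for which there are curves $a=c_0,
c_1, ..., c_k=b$ with $i(c_{j-1},c_j)=0$.  A {\em meridian\/} of a
handlebody $V$ with $\bdd V=F$ is a curve which bounds a disk in $V$.
By saying that $F-K$ is {\em incompressible\/} in $V$ we mean that
$i(a,K)>0$ for every meridian $a$.  When no handlebody is named, this
is required of both $V$ and $W$.

Let $\tau$ be the right hand Dehn twist along $K$.  The splitting $F_n$
has meridian sets $\V$ and $\tau^n(\W)$, and $d_n=d(\V,\tau^n(\W))$.
It is reducible if $d_n=0$ and weakly reducible if $d_n\leq 1$.  It is
{\em stabilized\/} if there are meridians of the two sides that meet
once, and in that case it is reducible.

\begin{lemma} \label{lemma:two}
  If $F-K$ is incompressible in $V$ then $i(a,K)\geq 2$ for every
  meridian $a$ of $V$.
\end{lemma}

\proof If $a$ meets $K$ once then the boundary of a regular
neighborhood of $a\cup K$ is a band sum of two copies of $a$, so it
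bounds a disk in $V$.  It is essential because $g\geq 2$, and it misses
$K$.  This is a contradiction.  \qed
\bigskip

The following examples give the sharpness statements in Theorems
\ref{thm:sharp} and \ref{thm:book}.

\begin{prop} \label{prop:example}
  For each $g\geq 4$ there is a genus $g$ splitting $V\cup_F W$ and a
  curve $K$ with $F-K$ incompressible, such that $F_0$ is reducible and
  both $F_1$ and $F_{-1}$ are stabilized.
\end{prop}

\proof First let $g=4$.  Let $Q$ be a pair of pants with boundary
curves $K, \delta_1, \delta_2$, and form $\Sigma$ by attaching a once
punctured torus $\Sigma_j$ to each $\delta_j$.  Choose a nonseparating
curve $e_j$ in $\Sigma_j$.  Put $V=\Sigma\times I$, and identify
$\Sigma$ with $\Sigma\times 1\subset F$.  The twists in
$$ \varphi = \tau_{e_1}\, \tau_{e_2}\, \tau_{\delta_1}^{-1}\,
\tau_{\delta_2} $$
commute with each other and with $\tau$.  Let $W$ be the handlebody
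with $\W=\varphi(\V)$.  The surface $F-K$ is incompressible in $V$, and
also in $W$ since $\varphi(K)=K$.  Each essential arc $\alpha$ of
$\Sigma$ gives a meridian $\bdd(\alpha\times I)$ of $V$.  If $\alpha$
is an arc in $Q$ separating $\delta_1$ from $\delta_2$ then this
meridian is fixed by $\varphi$.  Hence $F_0$ is reducible.

To study $F_1$, regard $Q$ as the annulus $(\mathbb R/\mathbb Z)\times
[0,1]$ with a small disk about $(0,1/2)$ removed.  Here $\delta_1$ is
at level $0$, $K$ is at level $1$, and $\delta_2$ bounds the hole.
With a suitable direction for the first coordinate,
$\tau\tau_{\delta_1}^{-1}$ is the map
$$ (\theta,s)\mapsto (\theta+u(s),\, s), $$
where $u$ increases from $0$ to $1$ on $[0,1/4]$, equals $1$ on
$[1/4,3/4]$, and decreases to $0$ on $[3/4,1]$.

Choose disjoint parallel arcs $\alpha_1,\beta_1$ in $\Sigma_1$, each
meeting $e_1$ once.  Their endpoints are not interlaced on $\delta_1$,
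so we may place those of $\alpha_1$ at $\theta=1/5,\, 2/5$ and those of
$\beta_1$ at $\theta=3/5,\, 4/5$.  Extend them by vertical segments of
$Q$ to disjoint essential arcs $\alpha,\beta$ of $\Sigma$.  Lift the
two vertical segments of $\beta$ to the strip $\mathbb R\times[0,1]$,
at $\theta=3/5,\, 4/5$.  Their images under the map above pass between
the holes at $\theta=1$ and $\theta=2$.  These images can be pulled
back, with endpoints fixed, to two disjoint arcs in the region $3/5\leq
\theta\leq 11/10$.  The projection of that region to $Q$ misses
$\alpha$.

The twists $\tau_{e_2}$ and $\tau_{\delta_2}$ do not move $\beta$, and
$\tau_{e_1}(\beta_1)$ meets $\alpha_1$ in one point.  Thus
$\tau\varphi(\beta)$ meets $\alpha$ once after an isotopy fixing its
endpoints.  On $\Sigma\times 0$ the arcs $\alpha$ and $\beta$ remain
disjoint.  So the meridians $\bdd(\alpha\times I)\in\V$ and
$\tau\varphi(\bdd(\beta\times I))\in\tau(\W)$ meet once, and $F_1$ is
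stabilized.  The same argument applies to $F_{-1}$, using
$\tau^{-1}\tau_{\delta_2}$ and arcs through $\Sigma_2$.

For $g>4$, take the connected sum of $\Sigma$ with a closed surface of
Euler characteristic $6-g$, along a small disk in $\Sigma_2$ which
misses all the curves and arcs used above.  Let $V$ be the orientable
$I$-bundle over the resulting surface.  It is a handlebody of genus $g$
with incompressible horizontal boundary.  It is unchanged over the
complement of the small disk, so the argument goes through.  \qed
\bigskip

We now set up a way to measure twisting about $K$.  Give $F$ a
hyperbolic metric and represent all curves by geodesics.  Fix a lift
$\tilde K$ of $K$ in the Poincar\'e disk, drawn as a horizontal
diameter.  Let $T$ be the generator of its stabilizer which translates
to the right.  The endpoints of $\tilde K$ divide the circle at
infinity into a lower open arc $I_-$ and an upper open arc $I_+$.
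Order both from left to right, and write $z+k$ for $T^k(z)$.

A {\em crossing line\/} of a curve $c$ is a lift $p$ of $c$ which
crosses $\tilde K$.  It has endpoints $x(p)\in I_-$ and $y(p)\in I_+$.
Crossing lines of $c$ exist exactly when $i(c,K)>0$.  Two crossing
lines $p,q$ are {\em compatible\/} if $q$ does not cross any of the
lines $T^k(p)$.  If $i(c,c')=0$, and in particular if $c=c'$, then
every crossing line of $c$ is compatible with every crossing line of
$c'$.  Distinct lifts of closed geodesics have no common endpoint.
Therefore $p$ and $q$ are compatible if and only if either $q=T^k(p)$
for some $k$, or
\begin{equation} \label{eq:compat}
 x(p)+k < x(q) < x(p)+k+1 \quad\text{and}\quad
 y(p)+k < y(q) < y(p)+k+1
\end{equation}
for some $k$.

By {\em coordinates\/} we mean a pair of order preserving
identifications of $I_-$ and $I_+$ with $\mathbb R$, under which $T$
becomes addition of $1$.  Given coordinates, the {\em slope\/} of a
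crossing line is $s(p)=y(p)-x(p)$.

\begin{lemma} \label{lemma:slope}
  Let $p,q$ be compatible crossing lines.

  (1) In any coordinates, $|s(p)-s(q)|<1$.

  (2) There are coordinates in which $s(p)=s(q)$.
\end{lemma}

\proof Both are clear if $q=T^k(p)$, so assume (\ref{eq:compat}).  The
numbers $x(q)-x(p)$ and $y(q)-y(p)$ lie in the same interval $(k,k+1)$,
which gives (1).  Also by (\ref{eq:compat}), there is an increasing
homeomorphism $I_+\to I_-$ which commutes with $T$ and sends $y(p),
y(q)$ to $x(p),x(q)$.  Use it to transfer a coordinate from $I_-$ to
$I_+$.  Then both slopes are $0$.  \qed
\bigskip

A lift of $\tau$ shears along all the lifts of $K$, not just along
$\tilde K$.  It is important that the other shears can only increase
the slope.  This is the familiar monotonicity of a Dehn twist on the
circle at infinity; compare \cite{SW, HKM}.

\begin{lemma} \label{lemma:twist}
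  Let $q$ be a crossing line of a curve $b$, and let $n>0$.  Then
  $\tau^n(b)$ has a crossing line $q^*$ such that $s(q^*)\geq s(q)+n$
  in all coordinates.
\end{lemma}

\proof The lifts of $K$ cut the disk into regions.  For a region $R$,
let $\tilde\tau_R$ be the lift of $\tau$ which is the identity on $R$
outside a collar of its boundary lines, extended continuously to the
circle at infinity.  It fixes the limit points of $R$, and preserves
the interval $J$ behind each boundary line of $R$.

We claim that it moves each point of $J$ weakly clockwise in $J$.
Suppose first that $z\in J$ is a limit point of a region which is
reached from $R$ by crossing lifts $l_1,...,l_k$ of $K$.  Then
$\tilde\tau_R(z)=T_1\cdots T_k(z)$, where $T_j$ generates the
stabilizer of $l_j$ and translates to the right as seen from $R$.  The
closed intervals behind the $l_j$ are nested, and $T_j$ moves the
points of the $j$-th interval weakly clockwise within that interval.
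This proves the claim for such $z$.  These points are dense in $J$, so
the claim holds.

Let $R_-$ and $R_+$ be the regions just below and just above $\tilde
K$, and put $\tilde\tau=\tilde\tau_{R_-}=T\tilde\tau_{R_+}$.  The
clockwise direction is decreasing on $I_-$ and increasing on $I_+$.
Applying the claim to $R_-$ and to $R_+$, we get $\tilde\tau(x)\leq x$
on $I_-$ and $\tilde\tau(y)\geq y+1$ on $I_+$.  Let $q^*$ be the
geodesic with endpoints $\tilde\tau^n(x(q))\leq x(q)$ and
$\tilde\tau^n(y(q))\geq y(q)+n$.  It is a lift of the geodesic
representing $\tau^n(b)$.  \qed

\section{Surgery on $K\subset F$ with $F-K$ incompressible}
\label{sec:3}

We first work with a single handlebody $V$ in which $F-K$ is
incompressible.  A {\em cut system\/} is a union $C$ of $g$ disjoint
meridians which cuts $F$ into a connected planar surface $P$.  The
disks bounded by $C$ cut $V$ into a ball, so every simple closed curve
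in $P$ is either null homotopic in $P$ or a meridian.  A cut system is
{\em minimal\/} if $i(C,K)$ is as small as possible.

The arcs of $K\cap P$ will be called {\em edges}, and the crossing
lines of the components of $C$ will be called {\em walls}.  The walls
cut $\tilde K$ into segments.  Each segment covers an edge, and two
segments cover the same edge exactly when they differ by a power of
$T$.  We say that a curve $a$ {\em occupies\/} an edge $e$ if it has a
crossing line which is disjoint from all the walls and meets $\tilde K$
in a segment over $e$.

\begin{lemma} \label{lemma:arc}
  Let $\sigma$ be an embedded arc in $P$ which meets $K$ only in its
  two endpoints.  If both endpoints lie on the same edge $e$ then
  $\sigma$ is homotopic in $P$, with endpoints fixed, to a subarc of
  $e$.
\end{lemma}

\proof The union of $\sigma$ with the subarc of $e$ between its
endpoints is a simple closed curve in $P$.  It can be perturbed to meet
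$K$ at most once.  By Lemma \ref{lemma:two} it is not a meridian, so it
is null homotopic in $P$.  \qed

\begin{lemma} \label{lemma:occupy}
  Let $C$ be a minimal cut system, and $a$ a meridian which is not a
  component of $C$.

  (1) The curve $a$ occupies at least one edge.

  (2) If $a$ occupies only one edge then there is a minimal cut system
  $C'$ with $i(C',a)<i(C,a)$.
\end{lemma}

\proof Suppose $a$ is disjoint from $C$.  Then it occupies every edge
that it meets.  It meets $K$ at least twice.  Two geodesics in the
hyperbolic plane cross at most once, so by Lemma \ref{lemma:arc} two
points of $a\cap K$ which are consecutive on $a$ lie on different
edges.  Thus $a$ occupies at least two edges, and there is nothing more
to prove.

Now suppose $a$ crosses $C$.  Intersect a disk bounded by $a$ with the
disks bounded by $C$, and remove the circles of intersection.  An
outermost arc on the first disk gives a {\em wave}, that is, a
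component $w$ of $a\cap P$ with both ends on the same boundary circle
$v$ of $P$.  Being geodesic, $w$ is an essential arc of $P$.  Let $c$
be the component of $C$ corresponding to $v$, and $\bar v$ the other
copy of $c$ in $\bdd P$.

Let $\tilde P$ be a component of the preimage of $P$ in the disk.  Call
a lift of $w$ and a lift of an edge $e$ in $\tilde P$ {\em linked\/} if
they end on four distinct boundary lines of $\tilde P$, and the two
pairs of lines are interlaced.  If there is a linked pair then $a$
occupies $e$.  To see this, translate so that the lift of $e$ lies on
$\tilde K$, and let $p$ be the lift of $a$ containing the lift of $w$.
Then $p$ crosses $\tilde K$ over $e$.  The lifts of $C$ met by $p$ are
the two lines on which the lift of $w$ ends, and lines behind these.
The walls are the two lines on which the lift of $e$ ends, and lines
behind these.  So $p$ meets no wall.

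By a proper isotopy in $P$, which is allowed to slide the endpoints
along $v$, we can move $w$ to an arc $w'$ transverse to $K$ with the
following property: a lift of $w'$ meets a lift of an edge once if they
are linked, and not at all otherwise.  For instance, straighten all
these arcs in a complete hyperbolic metric of finite area on the
interior of $P$, using parallel copies for isotopic arcs, and then
carry the edges back to their original position by an ambient isotopy.
Linking is unaffected by proper isotopy.  Hence $a$ occupies every edge
that $w'$ meets.

Put $j=|w'\cap K|$.  The arc $w'$ separates $P$ into two parts, each
containing a boundary circle other than $v$.  Its endpoints divide $v$
into arcs $v_1,v_2$, numbered so that $v_2$ belongs to the part which
contains $\bar v$.  Let $k_1,k_2$ be the numbers of points of $K$ on
$v_1,v_2$.  Pushing $w'\cup v_1$ and $w'\cup v_2$ into their parts
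gives meridians $c_1$ and $c_2$.  Since $c_2$ separates $v$ from $\bar
v$ in $P$, replacing $c$ by $c_2$ gives a cut system $C'$.  Lemma
\ref{lemma:two} and the minimality of $C$ yield
$$ j+k_1 \geq i(c_1,K)\geq 2, \qquad
   j+k_2 \geq i(c_2,K)\geq i(c,K)=k_1+k_2. $$
The second inequality gives $j\geq k_1$, and then the first gives
$j\geq 1$.  This proves (1).

If $j\geq 2$ then by Lemma \ref{lemma:arc} two consecutive points of
$w'\cap K$ lie on different edges, so $a$ occupies at least two edges.
Under the hypothesis of (2) we therefore have $j=1$, and so $k_1=1$.
Then $i(c_2,K)=i(c,K)$, so $C'$ is minimal.  Finally, $c_2$ is isotopic
to the union of the original wave $w\subset a$ with a subarc of $v$.
Once pushed into its part of $P$, this curve meets $a$ only near the
interior of that subarc.  Thus $i(c_2,a)\leq i(c,a)-2$, which proves
(2).  \qed

\begin{prop} \label{prop:key}
  Suppose $F-K$ is incompressible in $V$.  For any two meridians $a,a'$
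  of $V$, some crossing line of $a$ is compatible with some crossing
  line of $a'$.
\end{prop}

\proof Among the minimal cut systems choose $C$ with $i(C,a)$ least.
By Lemma \ref{lemma:occupy}(1), every meridian has a crossing line
which either is a wall or misses all the walls.  Such a line is
compatible with every wall.  This settles the case in which $a$ or $a'$
is a component of $C$.

Otherwise $a'$ occupies some edge $e'$.  By Lemma \ref{lemma:occupy}(2)
and the choice of $C$, the curve $a$ occupies at least two edges, hence
one edge $e\neq e'$.  Let $p,p'$ be the corresponding crossing lines.
For every $k$ the lines $T^k(p)$ and $p'$ miss the walls and meet
$\tilde K$ in different segments, so a wall separates them.  \qed
\bigskip

We now return to the splitting $V\cup_F W$.

\begin{thm} \label{thm:dist}
  Suppose $F-K$ is incompressible.  If $d_m<d_K$ and $d_n<d_K$ then
  $$|m-n| \leq \max(d_m,1) + \max(d_n,1).$$
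  Consequently there is an integer $n_0$ such that $d_n \geq
  \min(d_K, |n-n_0|)$ whenever $|n-n_0|\geq 2$.
\end{thm}

\proof If $i(c,K)=0$ then $\tau(c)=c$, so $d(c,\tau^n(\W))$ does not
depend on $n$.  Hence $d_K$ is unchanged when $\W$ is replaced by
$\tau^m(\W)$, and we may assume $m=0<n$.  Put $k=\max(d_0,1)$ and
$l=\max(d_n,1)$.  There are meridians $a,a'\in\V$ and $b,b'\in\W$, and
sequences of curves
$$ a=c_0,\, c_1,\, ...,\, c_k=b, \qquad
   a'=c'_0,\, c'_1,\, ...,\, c'_l=\tau^n(b') $$
realizing $d_0$ and $d_n$, in which consecutive terms are disjoint or
equal.  (If the distance is $0$ we repeat the curve.)  All these curves
cross $K$, because $d_0$ and $d_n$ are less than $d_K$.

Apply Proposition \ref{prop:key} to $V$ and to $W$.  We obtain
compatible crossing lines $p,p'$ of $a,a'$, and compatible crossing
lines $q,q'$ of $b,b'$.  By Lemma \ref{lemma:twist}, $\tau^n(b')$ has a
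crossing line $q^*$ with $s(q^*)\geq s(q')+n$.  Choose any crossing
lines $r_j$ and $r'_j$ of the intermediate curves $c_j$ and $c'_j$.  In
the sequence
$$ q',\ q,\ r_{k-1},\, ...,\, r_1,\ p,\ p',\ r'_1,\, ...,\,
   r'_{l-1},\ q^* $$
there are $k+l+2$ steps, and at each step the two lines are compatible.
By Lemma \ref{lemma:slope}(2) we can choose coordinates in which the
first step does not change the slope.  By Lemma \ref{lemma:slope}(1)
each of the other steps changes it by less than $1$.  Therefore
$$ n\leq s(q^*)-s(q') < k+l+1, $$
so $n\leq k+l$.

For the last statement, consider the intervals
$[\,n-\max(d_n,1),\ n+\max(d_n,1)\,]$ for those $n$ with $d_n<d_K$.  By
the inequality just proved there are finitely many, and any two of them
intersect.  Their endpoints are integers, so some integer $n_0$ lies in
all of them.  If $|n-n_0|\geq 2$ and $d_n<d_K$, it follows that
$d_n\geq |n-n_0|$.  \qed

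\begin{thm} \label{thm:sharp}
  Suppose $F-K$ is incompressible.  If $F_0$ is weakly reducible then
  $F_n$ is strongly irreducible for all $|n|\geq 3$.  In each genus
  $g\geq 4$ the number $3$ cannot be lowered, even if $F_0$ is assumed
  to be reducible.
\end{thm}

\proof A curve which misses $K$ is not a meridian of either handlebody,
so $d_K\geq 2$.  If $F_0$ and $F_n$ are both weakly reducible then
Theorem \ref{thm:dist} applies and gives $|n|\leq 2$.  For the second
statement, start with the stabilized splitting $F_{-1}$ of Proposition
\ref{prop:example}.  After two twists it is again stabilized.  \qed

\begin{cor} \label{cor:five}
  Suppose $F-K$ is incompressible.  Then either $d_n\leq 2$ for all
  $n$, or there are five consecutive integers outside of which
  $d_n\geq 3$.
\end{cor}

\proof If some $d_n\geq 3$ then $d_K\geq 3$.  By Theorem
\ref{thm:dist}, any two integers with distance at most $2$ then differ
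by at most $4$.  \qed
\bigskip

A Seifert surface in $S^3$ is {\em free\/} if its exterior is a
handlebody.  The original examples of Casson and Gordon come from
pretzel knots with incompressible free Seifert surfaces of arbitrarily
large genus \cite{Pa}.  The next corollary shows that their manifolds
have strongly irreducible splittings of arbitrarily large genus as soon
as $|n|\geq 3$.

\begin{cor} \label{cor:free}
  If a knot $K\subset S^3$ has an incompressible free Seifert surface
  of genus $h\geq 1$, then for every $|n|\geq 3$ the $1/n$ surgery on
  $K$ has a strongly irreducible Heegaard splitting of genus $2h$.
\end{cor}

\proof Thicken the surface to a handlebody $V$ with $K$ on its boundary
$F$.  Then $F$ is a Heegaard surface of genus $2h$ which induces the
preferred framing on $K$, and $F-K$ is incompressible.  Every splitting
of $S^3$ of positive genus is stabilized \cite{Wa}, so Theorem
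\ref{thm:sharp} applies.  \qed

\section{Surgery on fibered knots} \label{sec:4}

Let $\Sigma$ be a compact oriented surface of positive genus with
connected boundary $K$, and $\varphi$ a homeomorphism of $\Sigma$ which
fixes $K$ pointwise.  Let $V$ be $\Sigma\times I$ with the vertical
boundary collapsed to $K$, so that $F=\bdd V$ is the double of
$\Sigma$.  Extend $\varphi$ to $F$ by the identity on the second copy
of $\Sigma$.  The Heegaard splitting of the open book
$(\Sigma,\varphi)$ has meridian sets $\V$ and $\varphi(\V)$, and $F-K$
is incompressible.

Choose the hyperbolic metric on $F$ to be invariant under the
reflection of the double, and arrange that the region $R_+$ above
$\tilde K$ covers the first copy of $\Sigma$.  The region $R_-$ below
$\tilde K$ is then its mirror image.  Let $\Lambda$ be the set of
boundary lines of $R_+$ other than $\tilde K$.  They cut off disjoint
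intervals of $I_+$, so $\Lambda$ is linearly ordered, and we again
write $\lambda+k$ for $T^k(\lambda)$.  The lift $\tilde\varphi$ of
$\varphi$ which fixes $R_-$ pointwise acts on $\Lambda$, preserving the
order and commuting with $T$.  The fractional Dehn twist coefficient is
its translation number \cite{Ma, IK}:
$$ c(\varphi)=\lim_{m\to\infty} k_m/m, \qquad\text{where }\
 \lambda+k_m\leq\tilde\varphi^m(\lambda)<\lambda+k_m+1. $$
The limit does not depend on $\lambda$, and
$c(\tau^n\varphi)=c(\varphi)+n$.  If $\tilde\varphi(\lambda)\leq
\lambda+1$ for a single $\lambda$ then iteration gives $c(\varphi)\leq
1$.  Likewise $\tilde\varphi(\lambda)\geq\lambda-1$ gives
$c(\varphi)\geq -1$.

For a crossing line $p$, let $\eta(p)\in\Lambda$ be the line through
which $p$ leaves $R_+$, and let $\xi(p)\in\Lambda$ be the mirror image
of the line through which it leaves $R_-$.  If $p$ and $q$ are
compatible then by (\ref{eq:compat}) there is an integer $k$ with
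\begin{equation} \label{eq:weak}
 \xi(p)+k\leq\xi(q)\leq\xi(p)+k+1 \quad\text{and}\quad
 \eta(p)+k\leq\eta(q)\leq\eta(p)+k+1.
\end{equation}

\begin{lemma} \label{lemma:diag}
  Every meridian $a$ of $V$ has a crossing line with $\eta\leq\xi$, and
  a crossing line with $\eta\geq\xi$.
\end{lemma}

\proof The boundary of the universal cover of $V$ is the double of
$R_+$, and the geodesic $a$ lifts to a simple closed curve on it.  This
curve meets $\bdd R_+$ in a finite nonempty set $Z$.  Together with its
limit points, $R_+$ is a closed disk, whose boundary puts a cyclic
order on $Z$.  Each $z\in Z$ is joined to a point $z^+\in Z$ by an arc
of the curve in the first copy of $R_+$, and to a point $z^-\in Z$ by
an arc in the second copy.  These arcs are geodesic, so neither $z^+$
nor $z^-$ is on the boundary line through $z$.

The arcs in the first copy are disjoint chords which pair up all the
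points of $Z$.  An outermost one joins a point $z_1$ to its successor
$z_2$.  Reading the cyclic order from $z_1$, the point $z_1^+=z_2$
comes no later than $z_1^-$.  Reading it from $z_2$, the point
$z_2^+=z_1$ comes no earlier than $z_2^-$.

Since $\bdd\Sigma$ is connected, a covering translation of $R_+$ takes
the boundary line through $z_j$ to $\tilde K$.  It preserves the cyclic
order, and it takes the lines through $z_j^+$ and $z_j^-$ to $\eta(p_j)$
and $\xi(p_j)$ for some crossing line $p_j$ of $a$.  One of $p_1,p_2$
therefore satisfies $\eta\leq\xi$, and the other $\eta\geq\xi$.  \qed

\begin{thm} \label{thm:book}
  Let $(\Sigma,\varphi)$ be an open book with connected binding and
  with page of positive genus.  If $|c(\varphi)|>1$ then its Heegaard
  splitting is strongly irreducible.  For each page genus at least $2$
  there are open books with $c(\varphi)=1$ and with $c(\varphi)=-1$
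  whose splittings are stabilized.
\end{thm}

\proof Suppose $a,b\in\V$ and $i(a,\varphi(b))=0$.  By Lemma
\ref{lemma:diag}, choose a crossing line $p$ of $a$ with
$\eta(p)\leq\xi(p)$, and a crossing line $q$ of $b$ with
$\xi(q)\leq\eta(q)$.  Straightening $\tilde\varphi(q)$ gives a crossing
line $q^*$ of $\varphi(b)$ with $\xi(q^*)=\xi(q)$ and
$\eta(q^*)=\tilde\varphi(\eta(q))$.  It is compatible with $p$, so
(\ref{eq:weak}) gives
$$ \tilde\varphi(\xi(q)) \leq \tilde\varphi(\eta(q)) \leq \eta(p)+k+1
   \leq \xi(p)+k+1 \leq \xi(q)+1. $$
Hence $c(\varphi)\leq 1$.  Choosing $p$ and $q$ with the opposite
inequalities gives
$$ \tilde\varphi(\xi(q)) \geq \tilde\varphi(\eta(q)) \geq \eta(p)+k
   \geq \xi(p)+k \geq \xi(q)-1, $$
so $c(\varphi)\geq -1$.  This proves the first statement.

For the second, use Proposition \ref{prop:example} with $g$ even and
with an orientable connected summand.  The map $\varphi$ there fixes an
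essential arc, so $c(\varphi)=0$.  The open books with monodromy
$\tau^{\pm 1}\varphi$ have coefficient $\pm 1$, and their splittings
$F_{\pm 1}$ are stabilized.  \qed
\bigskip

For fiber surfaces this improves Corollary \ref{cor:free} by one more
twist.

\begin{cor}
  If $K\subset S^3$ is a fibered knot of genus $h\geq 1$, then for
  every $|n|\geq 2$ the $1/n$ surgery on $K$ has a strongly irreducible
  Heegaard splitting of genus $2h$.
\end{cor}

\proof By work of Gabai and of Kazez and Roberts \cite{KR}, the
monodromy of a nontrivial fibered knot in $S^3$ has $|c(\varphi)|\leq
1/2$.  The surgered manifold has an open book with the same page and
with coefficient $c(\varphi)\pm n$, which is at least $3/2$ in absolute
value.  \qed
\bigskip

Hedden and Mark \cite{HM} showed that the coefficients of the fibered
knots in a fixed closed manifold are bounded.  In a non-Haken manifold
we can say what happens in large genus.

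\begin{cor}
  Let $M$ be a closed orientable irreducible non-Haken 3-manifold.
  Then every fibered knot in $M$ of sufficiently large genus has
  $|c(\varphi)|\leq 1$.
\end{cor}

\proof By a theorem of Li \cite{Li}, $M$ has only finitely many
irreducible Heegaard splittings up to isotopy.  By Theorem
\ref{thm:book}, a fibered knot of genus $h\geq 1$ with $|c(\varphi)|>1$
gives one of genus $2h$.  \qed

\end{document}
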